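\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pd}{\check{\mathbb P}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}

\title[Weak Whitney Regularity of Complex Strata]{Weak Whitney Regularity of Complex Strata: Counter-examples and a Gap Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K. Bekka and D. Trotman asked whether weak Whitney regularity and Whitney regularity coincide for complex analytic stratifications. We show that they do not, even for families of isolated surface singularities in $\C^3$, and that weak Whitney regularity does not imply equimultiplicity. The Brian\c con-Speder family is one of the counter-examples, contrary to a published claim.

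We also show how much of the equivalence survives. For a pair of complex strata satisfying condition $(a)$, the largest limit of the sine of the angle between secants and tangent spaces is either zero or at least $c/M$. Here $M$ is the largest local polar degree and $c>0$ depends only on the codimension of the smaller stratum. The order $1/M$ is optimal. The proof combines a rescaled limit of conormal varieties, B\'ezout's theorem and a Cauchy-Crofton argument.

As an application we obtain an angle criterion for the constancy of Teissier's sequence $\mu^*$.
\end{abstract}

\maketitle

Whitney's condition $(b)$ requires the angle between a secant and the tangent space of the larger stratum to tend to zero. Bekka and Trotman \cite{BT1} introduced a weaker requirement: condition $(a)$ holds, and this angle stays away from a right angle. Such weakly Whitney stratifications are still locally topologically trivial. Real algebraic examples separating the two notions are easy to find. No complex example was known, and \cite{BT2} asks whether the two notions agree in the complex case.

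Two results pointed towards a positive answer. D. Trotman and D. van Straten \cite{TvS} proved that weakly Whitney families of complex hypersurfaces are equimultiple, as Whitney families are by H. Hironaka's theorem \cite{Hir}. And \cite{BT2} asserts that the examples of J. Brian\c con and J.-P. Speder \cite{BS1}, the standard $\mu$-constant families violating $(b)$, are not weakly Whitney either.

We show that the answer is negative (theorem \ref{thm:opti}). The reason is elementary: a weighted Euler vector field always makes an acute angle with the radial vector field. This applies to the Brian\c con-Speder family, so the assertion of \cite{BT2} about it is incorrect. Remark \ref{rem:BT} examines the disagreement. Moreover the limiting angle can be positive and arbitrarily small, so no universal angle forces condition $(b)$.

An angle depending on the singularity does force it, and this is our main theorem \ref{thm:main}, proved in section \ref{sect:main}. The proof uses the specialization of conormal varieties, as in the work of L\^e D. T. and B. Teissier \cite{LT} and of J.-P. Henry, M. Merle and C. Sabbah \cite{HMS}. It then bounds the degree of a rescaled limit by a local multiplicity and applies a B\'ezout-type count to that limit. L. F. Alberti \cite{Alb} uses this last scheme to bound local Betti numbers of real germs.

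The counter-examples, which also show that the main theorem is optimal, are in section \ref{sect:opti}. Section \ref{sect:appl} treats families of isolated hypersurface singularities.

\section{Statement of Main Results}

\subsection{The Limiting Angle}
The following conventions hold throughout.
\begin{itemize}
\item Points of $\C^m\times\C^l$ are written $(x,t)$, with $m\ge2$, and $Y=\{0\}\times\C^l$. All norms are Hermitian.
\item $X\subset\C^m\times\C^l$ is a complex analytic germ at $0$ of pure dimension $d+l$, containing $Y$. We put $X^\circ=X_{\rm reg}\setminus Y$ and assume that it is dense in $X$. The fiber of $X$ over $t$ is $X_t\subset\C^m$.
\item For a vector $v\ne0$ and a complex subspace $T$,
$$\sin(v,T)=\frac{{\rm dist}(v,T)}{|v|}=\max\left\{\frac{|\eta(v)|}{|\eta|\,|v|}\ :\ \eta\neq0,\ \eta|_T=0\right\}.$$
\end{itemize}
Every pair of adjacent complex strata takes this form in holomorphic coordinates with unitary differential at the given point. Such a change of coordinates does not affect the limits below.

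\begin{defi}[Weak Whitney regularity]
The pair $(X^\circ,Y)$ satisfies condition $(a)$ at $0$ if every limit of tangent spaces $T_pX$, with $p\in X^\circ$ tending to $0$, contains $Y$. Its \emph{limiting sine} at $0$ is
$$\delta(X)=\limsup_{p\in X^\circ,\ y\in Y,\ p,y\to0}\ \sin(p-y,T_pX).$$
Condition $(b)$ at $0$ means $\delta(X)=0$. The pair is \emph{weakly Whitney regular} if $(a)$ holds and the limiting sine is less than $1$ at every point of $Y$ near $0$.
\end{defi}

\begin{lemma}\label{lem:fiber}
Assume $(a)$ at $0$. Then $t:X^\circ\to\C^l$ is a submersion near $0$, and
$$\delta(X)=\limsup_{(x,t)\in X^\circ,\ (x,t)\to0}\ \sin(x,T_xX_t).$$
\end{lemma}
\begin{proof}
Write the covectors vanishing on $T_pX$ as $\eta=(\xi,\tau)$. Condition $(a)$ says that $|\tau|\le\epsilon(p)|\eta|$ with $\epsilon(p)\to0$. In particular $\xi\ne0$ if $\eta\neq0$, so $t$ is a submersion. Thus $\eta\mapsto\xi$ is a bijection onto the covectors vanishing on $T_xX_t$. For $p=(x,t)$ and $y=(0,t')$,
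$$\frac{|\xi(x)+\tau(t-t')|}{|\eta|\,|p-y|}\le\frac{|\xi(x)|}{|\xi|\,|x|}+\epsilon(p).$$
This gives one inequality. The other follows by taking $t'=t$, since $|\xi|/|\eta|\to1$.
\end{proof}

\subsection{Local Polar Degrees}
Assume $(a)$ at $0$, and let $\Pd$ be the projective space of nonzero covectors on $\C^m$. The relative conormal bundle
$$\cN^\circ=\{(x,t,[\xi])\in X^\circ\times\Pd\ :\ \xi|_{T_xX_t}=0\}$$
is a manifold that submerses to $\C^l$ with fibers of dimension $m-1$. Its closure $\cN$ is analytic, and so is $\cN\setminus\cN^\circ$.

\begin{defi}[Local polar degrees]\label{def:polar}
Let $1\le k\le\min(d,m-1)$. Let $\Pi\subset\Pd$ be a projective subspace of dimension $k$ and $L:\C^m\to\C^k$ a linear map. For $b\in\C^k$ and $t\in\C^l$ consider the set
\begin{equation}\label{eq:polar}
\{(x,[\xi])\ :\ (x,t,[\xi])\in\cN^\circ,\ L(x)=b,\ [\xi]\in\Pi\}.
\end{equation}
Let $m_k$ be the least integer with the following property: for $(\Pi,L)$ in a set of positive measure, there is a neighborhood of $0$ in $X$ over which all the sets \eqref{eq:polar} have at most $m_k$ isolated points. We put $M(X)=\max(1,m_1,m_2,\ldots)$.
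\end{defi}

These numbers are finite, because the fibers of a bounded subanalytic family have a bounded number of connected components. They count the points of a relative polar variety \cite{Tei2} in affine sections close to the origin.

\subsection{Main Theorem and Its Optimality}

\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $c_m>0$, depending only on $m$, with the following property. If $(X^\circ,Y)$ satisfies $(a)$ at $0$, then either it satisfies $(b)$ at $0$, or
$$\delta(X)\ge\frac{c_m}{M(X)}.$$
\end{theorem}

An explicit value of $c_m$ is given in \eqref{eq:cm}. We do not claim that it is the best one.

The next theorem answers the question of Bekka and Trotman. In all its items $l=1$ and $X\setminus Y$ is smooth, so $\{X\setminus Y,Y\}$ is a complex analytic stratification of $X$.

\begin{theorem}[Counter-examples and Optimality]\label{thm:opti}
Each of the following stratifications is weakly Whitney regular and is not Whitney regular.
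\begin{enumerate}
\item The Brian\c con-Speder family $x^5+txy^6+y^7z+z^{15}=0$. It has $\delta\le1/2$.
\item For every $m\ge3$ and $\epsilon>0$, a family of isolated hypersurface singularities in $\C^m$ with $0<\delta<\epsilon$. For $m=4$ its members can be taken of multiplicity $2$.
\item For every $p\ge2$, a surface $X\subset\C^3\times\C$ with
$$M(X)=p+1,\qquad \delta(X)=\frac1{2M(X)-1}.$$
Its multiplicity is $p+1$ at $0$ and $p$ at the other points of $Y$.
\end{enumerate}
\end{theorem}

\begin{rema}
By item (3), the order $1/M$ in theorem \ref{thm:main} cannot be improved, and the equimultiplicity theorem of \cite{TvS} does not extend to arbitrary complex strata. By item (2), $M(X)$ cannot be replaced by any function of the multiplicity of $X$.
\end{rema}

\section{Proof of Main Theorem}\label{sect:main}
The proof has two independent halves. In subsection \ref{ss:affine} we show that an affine variety which is not a cone has a tangent space making a definite angle with the radial direction. In subsections \ref{ss:limit} and \ref{ss:degree} we extract such a variety from a failure of condition $(b)$, and we bound its degree by $M(X)$.

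\subsection{A variety that is not a cone}\label{ss:affine}
Put
\begin{equation}\label{eq:cm}
\kappa_k=2k\,4^k\,k!\,m\binom{m-1}{k}\pi^{1-k},\qquad
c_m=\min_{1\le k\le m-1}\frac1{\sqrt m\,(1+2\kappa_k)}.
\end{equation}

\begin{prop}\label{prop:affine}
Let $W\subset\C^m$ be an irreducible algebraic variety of degree $D$ that is not a cone with vertex $0$. Then $W$ has a smooth point $x\ne0$ with $\sin(x,T_xW)\ge c_m/D$.
\end{prop}

We first bound the variation of the argument of an algebraic function.

\begin{lemma}\label{lem:arg}
Let $Q\in\C[z,r]$ have degree $A$ in $z$ and degree at most $B$ in $r$. Suppose that its roots $z_1(r),\ldots,z_A(r)$ are simple and nonzero for all but finitely many real $r$. Then
$$\int_{\mathbb R}\ \sum_{\nu=1}^A\left|\frac{d}{dr}\arg z_\nu(r)\right|dr\le2\pi AB.$$
\end{lemma}
\begin{proof}
By the area formula the integral equals $\int_0^\pi n(\theta)\,d\theta$. Here $n(\theta)$ counts the pairs $(r,\nu)$, with $r$ not exceptional, at which $\arg z_\nu\equiv\theta\pmod\pi$ and $\frac d{dr}\arg z_\nu\ne0$.

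Each such pair gives a real solution $(y,r)$ of
$${\rm Re}\,Q(e^{i\theta}y,r)={\rm Im}\,Q(e^{i\theta}y,r)=0.$$
The columns of the Jacobian matrix there are the complex numbers $Q_ze^{i\theta}$ and $-Q_zz_\nu'$. They are independent over $\mathbb R$, because $Q_z\ne0$ and ${\rm Im}(z_\nu'/z_\nu)\ne0$. So the solution is nondegenerate. Two equations of bidegree at most $(A,B)$ have at most $2AB$ nondegenerate solutions, by B\'ezout's theorem on $\PP^1\times\PP^1$. Hence $n(\theta)\le2AB$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:affine}]
Let $k=\dim W$, so that $k\le m-1$. If $k=0$ the sine is $1$, so assume $k\ge1$.

\emph{Choice of coordinates.} Since $W$ is not a cone, the map $W\setminus\{0\}\to\PP^{m-1}$ is generically finite. Let $N\ge1$ be the number of points of $W\setminus\{0\}$ in a general linear subspace of codimension $k$. By Wirtinger's theorem, the pull-back of the Fubini-Study metric gives $W$ the volume $N\pi^k/k!$.

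Let $R_i\subset W\setminus\{0\}$ be the set where $|x_i|=\max_j|x_j|$. On $R_i$ use the functions $s_j=x_j/x_i$, $j\ne i$. For a set $J$ of $k$ such indices, let $\lambda_J$ be the pull-back of Lebesgue measure by $s=(s_j)_{j\in J}$. The Fubini-Study metric is at most the Euclidean metric of the chart, whose volume element on $W$ is $\sum_J\lambda_J$. So we can fix $i$ and $J$ with
\begin{equation}\label{eq:mass}
\lambda_J(R_i)\ge\frac{N\pi^k}{k!\,m\binom{m-1}k}.
\end{equation}

\emph{Degrees.} Put $z=x_i$. By \eqref{eq:mass} the rational map $s$ from $W$ to $\C^k$ is dominant. Hence $(z,s)$ maps $W$, with some degree $\rho$, onto a dense subset of an irreducible hypersurface $\{Q(z,s)=0\}\subset\C^{k+1}$. Let $A=\deg_zQ$.

A general fiber of $s$ consists of $\rho A$ isolated points of a linear section of $W\setminus\{0\}$ of codimension $k$. These persist when the section is perturbed, so $\rho A\le N$. Giving general values to $z$ and to all but one of the $s_j$ defines an affine subspace of codimension $k$. It meets $W$ in at most $D$ isolated points, so $\deg_{s_j}Q\le D$ for all $j\in J$.

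\emph{A point of small gradient.} Outside a set of $\lambda_J$-measure zero, $s$ is a local coordinate system on $W$, and we may define
$$g=\sum_{j\in J}\left|\frac{\partial\log z}{\partial s_j}\right|
\le\sum_{j\in J}\left(\left|\frac{\partial\arg z}{\partial\,{\rm Re}\,s_j}\right|+\left|\frac{\partial\arg z}{\partial\,{\rm Im}\,s_j}\right|\right).$$
The inequality follows from the Cauchy-Riemann equations. The set $s(R_i)$ lies in the real cube $[-1,1]^{2k}$. For each of the $2k$ terms on the right, apply lemma \ref{lem:arg} on almost every real line in the corresponding direction, and integrate over the other $2k-1$ variables. This gives
$$\int_{R_i}g\,d\lambda_J\le2k\cdot\rho\cdot2\pi AD\cdot2^{2k-1}\le2\pi k\,4^kND.$$
By \eqref{eq:mass} there is a smooth point $x\in R_i$, at which $s$ is a coordinate system, with $g(x)\le\kappa_kD$.

\emph{The angle at this point.} Let $\epsilon=\sin(x,T_xW)$ and choose $v=x+h\in T_xW$ with $|h|=\epsilon|x|$. Since $x\in R_i$, we have $|h|\le\epsilon\sqrt m\,|z|$ and $|s_j|\le1$. Therefore
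$$|d\log z\,(v)|=\left|1+\frac{h_i}z\right|\ge1-\epsilon\sqrt m,\qquad
|ds_j(v)|=\frac{|h_j-s_jh_i|}{|z|}\le2\epsilon\sqrt m.$$
The chain rule on $W$ yields $1-\epsilon\sqrt m\le2\epsilon\sqrt m\,\kappa_kD$, and so $\epsilon\ge c_m/D$.
\end{proof}

\subsection{The rescaled limit}\label{ss:limit}
From now on assume that $(a)$ holds at $0$ and that $\delta=\delta(X)>0$. In particular $d\le m-1$.

Consider the closure in $\cN\times\PP^{m-1}$ of the graph of $[x]$ over $\cN^\circ$. By lemma \ref{lem:fiber}, this analytic set has a point $(0,0,[\xi_0],[u_0])$ with $\xi_0(u_0)\ne0$. Choose a holomorphic arc through this point whose other points lie over $\cN^\circ$. It has the form
$$\sigma\mapsto\big(\sigma^qu(\sigma),\ t(\sigma),\ [\xi(\sigma)]\big),\qquad q\ge1,\quad t(0)=0,$$
where we may take $u(0)=u_0$ and $\xi(0)=\xi_0$. We rescale the fibers of $X$ along this arc:
$$\cZ^\circ=\{(u,\sigma,[\xi])\ :\ \sigma\ne0,\ (\sigma^qu,t(\sigma),[\xi])\in\cN^\circ\}.$$
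This is a manifold of dimension $m$, and it is the difference of two analytic sets. Its closure $\cZ$ is therefore analytic of pure dimension $m$. The special fiber $\cZ_0=\cZ\cap\{\sigma=0\}\subset\C^m\times\Pd$ has pure dimension $m-1$ and contains $(u_0,[\xi_0])$.

\begin{lemma}\label{lem:limit}
The set $\cZ_0$ is algebraic. Let $\Lambda$ be a component of $\cZ_0$ through $(u_0,[\xi_0])$, and let $W\subset\C^m$ be its projection. Then:
\begin{enumerate}
\item $\Lambda$ is the conormal variety of $W$;
\item $W$ is not a cone with vertex $0$, and $\dim W\le d$;
\item $\sin(u,T_uW)\le\delta$ at every smooth point $u\ne0$ of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the closure of the set of points $(x,\sigma,[x:\sigma^q],[\xi])$ with $\sigma\ne0$ and $(x,t(\sigma),[\xi])\in\cN^\circ$. Its fiber over $(x,\sigma)=(0,0)$ is a compact analytic subset of $\PP^m\times\Pd$, so it is algebraic by Chow's theorem. The set $\cZ_0$ is the part of this fiber in the chart $u=x/\sigma^q$.

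(1) The form $\xi\cdot du$, defined locally up to a unit, vanishes on the fibers of $\sigma$ in $\cZ^\circ$. Consider a general point of a divisor over $\Lambda$ in the normalization of $\cZ$. The normalization is smooth there, and $\sigma$ is a power of a local coordinate $y$. The form vanishes on the hypersurfaces $y={\rm const}\ne0$, hence by continuity on $y=0$. So it vanishes on the smooth part of $\Lambda$.

At a general point the map $\Lambda\to W$ is a submersion, so $\xi$ vanishes on $T_uW$. Thus $\Lambda$ lies in the conormal variety of $W$. Both are irreducible of dimension $m-1$, so they are equal.

(2) On the conormal variety of a cone we have $\xi(u)=0$, whereas $\xi_0(u_0)\ne0$.

The map $(u,\sigma)$ has fibers of dimension $m-1-d$ on the dense set $\cZ^\circ$. By semicontinuity its fibers on $\cZ$ have at least this dimension at every point. At a general point of $\Lambda$ the fiber has dimension $m-1-\dim W$. Hence $\dim W\le d$.

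(3) A point $(u,[\xi])\in\cZ_0$ is a limit of points $(u_n,\sigma_n,[\xi_n])\in\cZ^\circ$. The points $(\sigma_n^qu_n,t(\sigma_n))\in X^\circ$ tend to $0$. Lemma \ref{lem:fiber} gives $|\xi(u)|\le\delta|\xi||u|$, and we conclude by (1).
\end{proof}

\subsection{The degree of the limit}\label{ss:degree}

\begin{lemma}\label{lem:degree}
We have $\deg W\le M(X)$.
\end{lemma}
\begin{proof}
Let $k=\dim W$. The claim is clear for $k=0$, so assume $1\le k\le d$.

Let $\cZ'$ be the closure of $\cZ\setminus(\cZ^\circ\cup\cZ_0)$. It is analytic of dimension at most $m-1$ and has no component in $\{\sigma=0\}$. So $\cZ'\cap\cZ_0$ has dimension at most $m-2$.

The set $S=L^{-1}(b)\times\Pi$ has codimension $m-1$ in $\C^m\times\Pd$. The product of the affine group and the projective group acts transitively on this space. By transversality of general translates \cite{Kle}, almost every triple $(\Pi,L,b)$ has the following properties:
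\begin{itemize}
\item $S\cap\cZ_0$ is finite and disjoint from $\cZ'$;
\item $L^{-1}(b)$ meets $W$ in $\deg W$ distinct smooth points.
\end{itemize}
By Fubini's theorem we can choose such a triple with $(\Pi,L)$ in the set of positive measure of definition \ref{def:polar}.

Over each point of $W\cap L^{-1}(b)$, the fiber of $\Lambda$ contains a projective space of dimension $m-1-k$, which meets $\Pi$. This gives $\deg W$ distinct points of $S\cap\cZ_0$.

At each of these points, the analytic set $\{(u,\sigma,[\xi])\in\cZ:(u,[\xi])\in S\}$ has dimension at least $m-(m-1)=1$, and $\sigma$ has an isolated zero on it. It is therefore a curve, on which $\sigma$ is finite and open. Its points with $\sigma\ne0$ avoid $\cZ'$, so they lie in $\cZ^\circ$.

For small $\sigma\ne0$ we thus obtain at least $\deg W$ isolated points $(\sigma^qu,[\xi])$ of the set \eqref{eq:polar} with parameters $\sigma^qb$ and $t(\sigma)$. They lie over points of $X$ that tend to $0$ with $\sigma$. Hence $\deg W\le m_k$.
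\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
If $(b)$ fails at $0$ then $\delta>0$, and the variety $W$ is defined. Lemma \ref{lem:limit}, proposition \ref{prop:affine} and lemma \ref{lem:degree} give
$$\delta\ge\frac{c_m}{\deg W}\ge\frac{c_m}{M(X)}.\qedhere$$
\end{proof}

\section{Counter-examples and Proof of Optimality}\label{sect:opti}
All the examples have $l=1$ and are invariant under a weighted action of $\C^*$ that fixes $t$. We first derive weak Whitney regularity from this symmetry, and then prove the three items of theorem \ref{thm:opti} in turn.

\subsection{Weighted homogeneous families}
Let $w_1,\ldots,w_m$ be positive weights, the least being $w_-$ and the greatest $w_+$. Put $E(x)=(w_1x_1,\ldots,w_mx_m)$. Comparing coordinates shows that
\begin{equation}\label{eq:euler}
\left|x-\frac2{w_++w_-}E(x)\right|\le\frac{w_+-w_-}{w_++w_-}\,|x|.
\end{equation}

\begin{prop}\label{prop:wh}
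Let $F(x,t)$ be a polynomial that is weighted homogeneous of degree $D$ in $x$. Suppose that $F(\cdot,0)$ has an isolated critical point at $0$, and let $X=\{F=0\}$. For small $t$, the set $X\setminus Y$ is smooth and $(X\setminus Y,Y)$ is weakly Whitney regular, with limiting sine at most $(w_+-w_-)/(w_++w_-)$.
\end{prop}
\begin{proof}
Put $r=\max_i|x_i|^{1/w_i}$. On the compact set $r=1$, and for small $t$, we have $\max_i|\partial F/\partial x_i|\ge C^{-1}$ and $|\partial F/\partial t|\le C$ for some constant $C$. By homogeneity the gradient in $x$ vanishes only at $x=0$, and for $0<r\le1$
$$|\nabla_xF|\ge C^{-1}r^{D-w_-},\qquad|\partial F/\partial t|\le Cr^D.$$
So $|\partial F/\partial t|/|\nabla_xF|\to0$ as $x\to0$, which is condition $(a)$ along $Y$.

By Euler's identity $E(x)$ is tangent to $X_t$ at $x$. The bound now follows from \eqref{eq:euler} and lemma \ref{lem:fiber}, applied at each point of $Y$.
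\end{proof}

\subsection{The Brian\c con-Speder family}
The polynomial $F=x^5+txy^6+y^7z+z^{15}$ has degree $15$ for the weights $(3,2,1)$, and $F(\cdot,0)$ has an isolated critical point. By proposition \ref{prop:wh} the family is weakly Whitney regular, with $\delta\le1/2$.

Condition $(b)$ fails by \cite{BS1}. We repeat the computation, since the remark below uses it. Fix $\alpha\in\C^*$ and put
$$x=s^8,\qquad y=\alpha s^5,\qquad t=-5x^4/y^6=-5\alpha^{-6}s^2.$$
Then $F_x=0$, and $F=0$ has a solution $z=4\alpha^{-7}s^5+o(s^5)$. As $s\to0$, the secant tends to the direction $(0,\alpha,4\alpha^{-7})$ and the gradient to the direction $(0,-2\alpha^{-1},\alpha^7)$. The limit of the sine is
\begin{equation}\label{eq:BS}
\frac2{\sqrt{20+|\alpha|^{16}+64|\alpha|^{-16}}}\ \in\ \Big(0,\frac13\Big].
\end{equation}
This proves item (1).

\begin{rema}\label{rem:BT}
According to \cite{BT2}, the sine tends to $1$ along finitely many curves. This is impossible, because the tangent vector $(3x,2y,z)$ satisfies \eqref{eq:euler} at every point. If the two Hermitian norms in \eqref{eq:BS} are replaced by sums of squares of the complex coordinates, the expression becomes $2(20+\alpha^{16}+64\alpha^{-16})^{-1/2}$. This equals $1$ exactly when $\alpha^{16}=-8$, which appears to be the source of the disagreement.
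\end{rema}

\subsection{Arbitrarily small angles}
For $n\ge2$ put $a=2n^2$, $b=2n^2-n$, $c=2n^2+n$, and
$$F_n=x^a+y^bz+z^c+t\,x^2y^{b-1}.$$
This polynomial has degree $D=2n^2(2n+1)$ for the weights $(2n+1,\,2n+2,\,2n)$. For $t=0$ its only critical point is the origin. Proposition \ref{prop:wh} gives weak Whitney regularity and $\delta\le1/(2n+1)$.

To see that $\delta>0$, let $s>0$ tend to $0$ and put
$$x=z=s,\qquad y=\big((b-1)(s^{a-1}+s^{c-1})\big)^{1/b},\qquad t=-\frac{b\,y}{(b-1)s}.$$
Since $a-1>b$, both $y/s$ and $t$ tend to $0$. Substitution gives $F_n=0$, $\partial_yF_n=0$, and
\begin{align*}
\partial_xF_n&=(a-2b)s^{a-1}+O(s^{c-1})=-2n(n-1)s^{a-1}+O(s^{c-1}),\\
\partial_zF_n&=(b-1)s^{a-1}+O(s^{c-1})=(2n+1)(n-1)s^{a-1}+O(s^{c-1}).
\end{align*}
So the secant tends to the direction $(1,0,1)$ and the gradient to the direction $(-2n,0,2n+1)$. Their pairing is $1$, hence $\delta>0$.

For $m>3$ use $F_n+v_1^a+\cdots+v_{m-3}^a$. The new variables have weight $2n+1$, so the upper bound is unchanged. The same points with $v=0$ show that $\delta>0$.

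Finally consider $F_n+v^2$, whose members have multiplicity $2$, and give $v$ the weight $D/2$. Proposition \ref{prop:wh} and the same points with $v=0$ show that the family is weakly Whitney regular with $\delta>0$. On this hypersurface $|v|^2=|F_n|=O(|(x,y,z)|^{b+1})$, so $v=o(|(x,y,z)|)$. The $v$-components of the secant and of the Euler field are therefore negligible. Applying \eqref{eq:euler} to the first three coordinates gives again $\delta\le1/(2n+1)$. This proves item (2).

\subsection{The order $1/M$ and the failure of equimultiplicity}
For $p\ge2$ let $X\subset\C^3\times\C$ be the image of
$$(s,t)\mapsto(t s^p,\ s^{p+1},\ s^{p+2},\ t).$$
This map is finite and injective, and it is an immersion where $s\ne0$. So $X$ is an analytic surface and $X\setminus Y$ is smooth. The tangent vector $(s^p,0,0,1)$ tends to $(0,0,0,1)$ as $s\to0$, so $(a)$ holds along $Y$.

The tangent line to $X_t$ is spanned by $(p\,ts^p,(p+1)s^{p+1},(p+2)s^{p+2})$. The third coordinates of this vector and of the secant are negligible as $s\to0$. Hence \eqref{eq:euler}, for the weights $(p,p+1)$, bounds the limiting sine by $1/(2p+1)$ at every point of $Y$. Along $t=\gamma s$ with $\gamma>0$, the sine tends to
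$$\frac\gamma{\sqrt{\gamma^2+1}\,\sqrt{p^2\gamma^2+(p+1)^2}}.$$
This equals $1/(2p+1)$ for $\gamma^2=(p+1)/p$. So $\delta(X)=1/(2p+1)$.

For a general linear form $L$, the map $(L,t):X\to\C^2$ has local degree $p+1$ at $0$. As $d=1$, this gives $M(X)=m_1=p+1$.

The maximal ideal of $X$ at $0$ pulls back to $(t,s^{p+1})$. At a point $(0,t_0)$ with $t_0\ne0$ it pulls back to $(t-t_0,s^p)$. The multiplicities are thus $p+1$ and $p$. This proves item (3).

\section{An Angle Criterion for $\mu^*$-Constancy}\label{sect:appl}
Let $F(x,t)$, with $t\in\C$, be a family of holomorphic germs on $(\C^m,0)$. We assume that $F(0,t)=0$ and that each member has an isolated critical point at $0$. Let $\mu^{(i)}$ be the Milnor number of the restriction of $F(\cdot,0)$ to a general linear subspace of dimension $i$, with $\mu^{(0)}=1$. Teissier's sequence $\mu^*$ consists of these numbers, and it is defined in the same way for each $t$. We use three known facts.
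\begin{itemize}
\item If the Milnor number is independent of $t$, then $X=\{F=0\}$ is smooth outside $Y$ and satisfies $(a)$ along $Y$ (\cite{LS,Tei1}).
\item If $(X\setminus Y,Y)$ is Whitney regular, then $\mu^*$ is independent of $t$ (\cite{BS2}).
\item The sequence $\mu^{(i)}$ is nondecreasing. The complete intersection cut out by $F(\cdot,0)$ and $j\le m-2$ general linear combinations of its partial derivatives has multiplicity $\mu^{(j+1)}+\mu^{(j)}$ (\cite{Tei1,Tei2}).
\end{itemize}

\begin{coro}\label{cor:mu}
In a family with constant Milnor number, either $\mu^*$ is constant near $t=0$, or
$$\delta(X)\ge\frac{c_m}{2\mu^{(m-1)}}.$$
\end{coro}
\begin{proof}
Here $d=m-1$ and $[\xi]=[\nabla_xF]$. The condition $[\xi]\in\Pi$ says that $m-1-k$ linear combinations of the partial derivatives vanish. So the points of \eqref{eq:polar} solve a deformation of the zero-dimensional complete intersection defined at $t=0$ by $F$, these combinations and $L$. For general $\Pi$ and $L$ its length is $\mu^{(m-k)}+\mu^{(m-k-1)}$. As $k\ge1$, we obtain $M(X)\le2\mu^{(m-1)}$.

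If the stated inequality fails, theorem \ref{thm:main} gives $(b)$ at $0$. Condition $(b)$ also holds at the nearby points of the curve $Y$, since it can only fail on a proper analytic subset \cite{Whi}. Hence $\mu^*$ is constant.
\end{proof}

\begin{rema}
By item (2) of theorem \ref{thm:opti}, the lower bound in corollary \ref{cor:mu} cannot be made independent of the family. The examples attaining the order $1/M$ have codimension two. We do not know whether the order $1/\mu^{(m-1)}$ is attained by families of isolated hypersurface singularities.
\end{rema}

\end{document}
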